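\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{assume}[thm]{\bf Assumption}
\newtheorem{problem}[thm]{\bf Problem}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{lemma}[thm]{\bf Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Hardness of Reinforcement Learning under Linear Bellman Completeness without Coefficient Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that linear Bellman completeness alone does not permit online reinforcement learning in polynomial time, under standard complexity assumptions. The general efficient algorithms known for this setting either require deterministic transitions or take time polynomial in a bound $B$ on the coefficients of bounded linear functions. Whether both restrictions can be removed has been open. We prove that, with stochastic transitions, the dependence on $B$ cannot be reduced even to $B^{1-c}$, for any $c>0$. For polynomially many actions, this holds unless learning parity with constant noise can be solved in time $2^{O(\sqrt n)}$. For large action sets with an efficient maximization oracle, it holds unless ${\sf NP}={\sf RP}$. The rewards are known and the features are given by an explicit program. The method is to relax the completeness equation to an inequality. Solutions of the inequality can conceal the progress of the learner, and the equation is then restored exactly by placing the slack on rarely visited states.
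\end{abstract}

\begin{IEEEkeywords}
Reinforcement learning, approximate dynamic programming, Bellman completeness, computational complexity.
\end{IEEEkeywords}

\section{Introduction}
Dynamic programming on a large state space is often carried out with value functions that are linear in $d$ known features. The classical condition for this to work is {\it linear Bellman completeness}: the Bellman backup of a linear function is again linear (see, for example, \cite{munos}). Under this condition, polynomially many episodes suffice to learn a near-optimal policy online \cite{eleanor}. The method of \cite{eleanor}, however, solves a nonconvex program in each episode. Efficient algorithms were first found in special cases, such as linear Markov decision processes (MDPs) \cite{jin} and systems in which every feature direction is reachable \cite{francis}. Golowich and Moitra \cite[Question 1.1]{gm} asked for a general algorithm that is polynomial in $d$, the horizon $H$, the number $A$ of actions and the inverse accuracy.

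The progress on this question has one of two limitations. The first is a dependence on a {\it coefficient bound} $B$, the largest norm of a parameter whose linear function is bounded by one. Given such a bound, the case of constant $A$ was solved in \cite{gm}, and Fan \cite{fan} has recently obtained an algorithm for all finite action sets, with cost polynomial in the coefficient bound. But $B$ can be exponential in the length of the numbers involved. The second limitation is determinism. For deterministic transitions, Wu {\it et al.} \cite{wu} dispensed with the bound by using an optimization oracle over the whole feature space, and Mhammedi, Rakhlin and Okolo \cite{mro} need only maximization over actions. Both papers argue that the bound is restrictive, and \cite{mro} poses the general question again. The case of stochastic transitions with no restriction on $B$ has remained open.

The purpose of this paper is to settle that case in the negative. Our first contribution is a way of constructing Bellman complete systems. Jiang and Jiang \cite{jj}, building on relaxations such as that of \cite{dfvr}, replaced the Hamilton-Jacobi-Bellman equation by an inequality whose slack lies in a prescribed cone. This gave them the freedom to choose the form of the solution. Our relaxation of the completeness equation resembles theirs. Our cone consists of support functions of sets on which the value is constant, and we show that a solution of the relaxed equation yields an exactly complete MDP.

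The second contribution is a pair of explicit solutions. One is based on an inclusion-exclusion identity for random simplices. The other hides a set in a submodular function, a device known from \cite{ghim,sf}.

The third contribution is the resulting lower bounds. For every $c>0$, no learner runs in time ${\rm poly}(d,H,A)\,B^{1-c}$, under a subexponential assumption on learning parity with noise (LPN). With an oracle for maximizing over actions, no learner runs in time ${\rm poly}(d,H)\,B^{1-c}$, unless ${\sf NP}={\sf RP}$. The closest earlier lower bound known to us is that of Kane {\it et al.} \cite{kane}, which concerns the weaker assumption that the optimal value functions are linear. From \cite{weisz,kane} we borrow the use of rewards that are negligible away from a secret path, and from \cite{kane} the reduction from unique satisfiability. LPN was used for a different lower bound in reinforcement learning in \cite{gmr}.

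Section \ref{sec:pre} states the problem and the complexity assumptions. Section \ref{sec:rel} introduces the relaxed equation, and Section \ref{sec:sol} solves it. Section \ref{sec:hard} proves the lower bounds. Section \ref{sec:app} draws three consequences, and Section \ref{sec:con} concludes.

{\it Notations:} We write $[N]=\{1,\dots,N\}$ and $z_+=\max(z,0)$. The unit vectors are $e_i$, and $|\cdot|$ is the Euclidean norm or the cardinality. A {\it menu} is a nonempty finite set $K\subset\R^N$, and $\sigma_K(\theta)=\max_{v\in K}\theta^Tv$ is its support function. Sums and nonnegative multiples of menus are taken elementwise, so that $\sigma_{K+\lambda K'}=\sigma_K+\lambda\sigma_{K'}$. The {\it advantage} of a test is the absolute difference between its acceptance probabilities under two distributions.

\section{Problem formulation and preliminaries}
\label{sec:pre}
\subsection{Problem formulation}
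Consider an episodic MDP with horizon $H$, transition kernels $P_h$, rewards $r_h$ and features $\phi_h(s,a)\in\R^d$. We use the setting of \cite{gm}.

\begin{assume}
\label{ass:lbc}
The following hold at each step $h$.
\begin{enumerate}
\item[1)] If $h<H$, then for every $\theta\in\R^d$ there is $\theta'\in\R^d$ such that
\[
\E_{s'\sim P_h(s,a)}\max_{a'}\theta^T\phi_{h+1}(s',a')=\theta'^T\phi_h(s,a),\qquad\forall (s,a).
\]
\item[2)] $|\phi_h|\le1$, and $r_h=w_h^T\phi_h\in[0,1]$ with $|w_h|\le1$.
\item[3)] Every $\theta$ with $\sup_{s,a}|\theta^T\phi_h(s,a)|\le1$ satisfies $|\theta|\le B$.
\end{enumerate}
\end{assume}

States and actions are binary strings. An {\it instance} is presented by $d$, $H$, $B$, the vectors $w_h$, and a {\it feature program}. Its {\it size} $Z$ is $dH$ plus the length of the program. The program evaluates $\phi_h(s,a)$ exactly on any input, in time polynomial in $Z$ and the input length. The transitions and the initial distribution are accessible only by playing episodes.

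A {\it learner} is a randomized algorithm that, on every instance of the class under consideration, returns with probability at least $1/2$ a policy whose value is within $1/4$ of the optimal value $V^*$. We let the learner finish by running this policy for one episode, and include that episode in its running time. Calls to the feature program may be counted as single steps. In all our instances, $Z$ is polynomial in $d$.

\subsection{Parity with noise}
An LPN sample with secret $w\in\F_2^n$ is a pair $(a,a^Tw+\eta)$, where $a\in\F_2^n$ is uniform and the independent bit $\eta$ equals $1$ with probability $1/4$.

\begin{assume}
\label{ass:lpn}
For every constant $C$, no randomized algorithm can, for all large $n$, distinguish independent LPN samples with a common uniform secret from uniform samples in time $2^{C\sqrt n}$ with advantage at least $2^{-C\sqrt n}$.
\end{assume}

An assumption of this strength is used in \cite{yz}. The best known running time for LPN is $2^{O(n/\log n)}$ \cite{bkw}.

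We need a sparse version. For a nonempty $S\subset[N]$ and $z\in[0,1]$, define a distribution on sets $X\subset[N]$ by
\begin{equation}
\mu^S_z(X)=2^{-N}\big(1-z(-1)^{|X\cap S|}\big).\label{eq:mu}
\end{equation}
A {\it marked secret} is a pair $(S,m)$, where $S$ is a uniform $t$-element subset of $[N]$ and $m$ is uniform in $S$.

\begin{lemma}
\label{le:sparse}
Let $N=2^{5t}$ and $\beta=2^{-t}$, and let $(S,m)$ be a marked secret. Under Assumption \ref{ass:lpn}, no algorithm that is given $m$ can, for all large $t$, distinguish independent samples of $\mu^S_\beta$ from uniform sets in time $N^{O(1)}$ with advantage $N^{-O(1)}$.
\end{lemma}

The proof uses standard cryptographic arguments and is deferred to the Appendix.

\subsection{Unique satisfiability and list decoding}
Two further results will be used as stated here.
\begin{enumerate}
\item[1)] If a randomized polynomial-time algorithm finds, with probability at least $1/8$, the satisfying assignment of every Boolean formula that has exactly one, then ${\sf NP}={\sf RP}$ \cite{vv}.
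\item[2)] Given $\ell$ distinct points of $\F\times\F$, with $\F$ a finite field, and integers $n\ge1$ and $\rho>\sqrt{\ell n}$, one can list all polynomials of degree at most $n$ whose graphs contain at least $\rho$ of the points, in time polynomial in $\ell$ and $|\F|$ \cite{gs}.
\end{enumerate}

\section{Complete systems from a relaxed completeness equation}
\label{sec:rel}
In the systems below, the agent repeatedly picks a vector $v$ from a random menu. This adds $u^Tv$ to a score $y$, where $u$ is secret, and the score determines the law of the next menu. Completeness holds if the expected support function of the menu is affine in $y$. We ask only for an affine overestimate, with a slack of a special form.

\begin{problem}[Relaxed completeness equation]
\label{prob}
Given $u\in\{0,1\}^N$, $\gamma\in(0,1]$ and an integer $D\ge1$, find functions $f,g:\R^N\to\R$ and, for each $y\ge0$, random menus $K_y$ and $J_y$, such that
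\begin{align}
&f(\theta)+yg(\theta)-\E\sigma_{K_y}(\theta)=\E\sigma_{J_y}(\theta)\ge0,&&\forall\theta\in\R^N,\label{eq:c1}\\
&u^Tv=0,\quad |v|\le D,&&\forall v\in J_y,\label{eq:c2}\\
&0\le u^Tv\le1+\gamma y,\quad |v|\le D(1+\gamma y),&&\forall v\in K_y,\label{eq:c3}\\
&f(u)\ge7/8,\quad g(u)=\gamma.\label{eq:c4}
\end{align}
\end{problem}

\begin{remark}
The unrelaxed equation, in which $J_y=\{0\}$, cannot conceal the score. In that case $g=\lim_{y\to\infty}y^{-1}\E\sigma_{K_y}$ is subadditive, so \eqref{eq:c4} gives $g(e_i)\ge\gamma/N$ for some $i$. The score then shifts the mean of the observable quantity $\sigma_{K_y}(e_i)$.
\end{remark}

Fix an integer $Q\ge2$, and let $L$ be the least integer with $(1+\gamma)^L\ge Q$. Put $Y_0=0$ and $Y_h=(1+\gamma)Y_{h-1}+1$. Then
\begin{equation}
L\le1+\gamma^{-1}\log_2Q,\qquad Q\le 1+\gamma Y_L=(1+\gamma)^L\le2Q.\label{eq:L}
\end{equation}
Suppose that solutions $(f_h,g_h,K^h_y,J^h_y)$ of Problem \ref{prob} are given for vectors $u_1,\dots,u_L$, with common $\gamma$ and $D$.

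A {\it memory} is a vector $x=(x_1,\dots,x_L)\in(\R^N)^L$, and its {\it score} is $y(x)=\sum_lu_l^Tx_l$. It is {\it $h$-admissible} if
\[
0\le y(x)\le Y_h,\qquad |x|\le2DQh.
\]
Let $x\oplus_hv$ be the result of adding $v$ to the block $x_h$. With $R=3DQL$, define an MDP $\mathcal M$ as follows.
\begin{enumerate}
\item[1)] {\it States and features:} A state at step $h\le L$ is a pair $(x,K)$ of a memory and a menu, such that $x\oplus_hv$ is $h$-admissible for all $v\in K$. An action selects $v\in K$, and replaces $x$ by $x\oplus_hv$. Its feature vector is $R^{-1}(1,x\oplus_hv)$, with the first coordinate indexed by $0$.
\item[2)] {\it Transitions:} The initial memory is $0$. If step $h\le L$ is entered with memory $x$ and $y=y(x)$, the menu is a fresh copy of $K^h_y$ with probability $1-1/Q$. Otherwise it is a fresh copy of $(Q-1)J^h_y$, and we say that a {\it slack menu} is drawn.
\item[3)] {\it Last step:} The state at step $L+1$ is {\sf win} with probability $y(x)/Y_L$, and {\sf lose} otherwise. All actions have feature $e_0$ at {\sf win} and feature $0$ at {\sf lose}. There is also an unreachable state with feature $e_j$, for each $j\ne0$. Finally, $w_{L+1}=e_0$ and $w_h=0$ for $h\le L$.
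\end{enumerate}

\begin{thm}
\label{thm:exact}
If $Q\ge8L$, then $\mathcal M$ has the following properties.
\begin{enumerate}
\item[1)] It is well defined and satisfies Assumption \ref{ass:lbc}, with $H=L+1$, $d=NL+1$, and any $B\ge6DQL\sqrt d$.
\item[2)] $V^*\ge3/4$.
\item[3)] Let $0<k\le1/\gamma$. Suppose that an agent plays at most $T$ episodes, and reaches {\sf win} at least once with probability at least $1/4$. Then, with probability at least $1/4-T(L+2)/Q$, the score exceeds $k$ at a time when neither a slack menu nor {\sf win} has yet occurred.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) Let $x$ be $(h-1)$-admissible. By \eqref{eq:c2}, \eqref{eq:c3} and \eqref{eq:L}, every vector $v$ in the next menu satisfies $0\le u_h^Tv\le1+\gamma y(x)$ and $|v|\le2DQ$. Hence $x\oplus_hv$ is $h$-admissible. Thus the transitions are well defined, and $|\phi_h|\le(1+2DQL)/R\le1$.

Let $x$ be the memory after the action at step $h<L$, and write $\theta=(\theta_0,\theta_1,\dots,\theta_L)$ in blocks. By \eqref{eq:c1}, the next menu $K$ satisfies
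\begin{align}
\E\sigma_K&=(1-1/Q)\,\E\sigma_{K^{h+1}_{y(x)}}+(1/Q)(Q-1)\,\E\sigma_{J^{h+1}_{y(x)}}\nonumber\\
&=(1-1/Q)\big(f_{h+1}+y(x)g_{h+1}\big).\label{eq:aff}
\end{align}
The backup of $\theta$ is therefore
\[
R^{-1}\Big[\theta_0+\sum_l\theta_l^Tx_l+(1-1/Q)\big(f_{h+1}(\theta_{h+1})+y(x)g_{h+1}(\theta_{h+1})\big)\Big].
\]
This is affine in $x$, hence linear in the feature $R^{-1}(1,x)$. At step $L$, the backup is $\theta_0y(x)/Y_L$, which is also linear.

At each step $h\le L$, the pairs $(0,\{0\})$ and $(e_j,\{0\})$ are states. So $\sup|\theta^T\phi_h|\le1$ forces every coordinate of $\theta$ to be at most $2R$ in absolute value. At step $L+1$, every coordinate is at most $1$. This gives the bound $2R\sqrt d$.

2) Let the agent maximize $u_h^Tv$ at each step, and let $y_h$ be its score after step $h$. Identity \eqref{eq:aff} also holds for the first menu. With \eqref{eq:c4}, it gives
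\[
\E y_h\ge\E y_{h-1}+(1-1/Q)\big(\tfrac78+\gamma\,\E y_{h-1}\big)\ge(1-1/Q)\big(\tfrac78+(1+\gamma)\E y_{h-1}\big).
\]
By induction, $\E y_L/Y_L\ge\frac78(1-1/Q)^L\ge49/64$.

3) A slack menu is drawn at some time with probability at most $TL/Q$. By \eqref{eq:L}, some episode is won with final score at most $k$ with probability at most $Tk/Y_L\le T/(Q-1)\le2T/Q$. Outside these two events, the first {\sf win} is preceded by a score above $k$.
\end{IEEEproof}

\begin{remark}
\label{rm:win}
By 2), a learner wins its final episode with probability at least $\frac12(\frac34-\frac14)=\frac14$. So 3) applies to it. It remains to find solutions of Problem \ref{prob} for which raising the score above $k$ is computationally hard.
\end{remark}

\section{Two solutions of the relaxed equation}
\label{sec:sol}
In this section, $u$ is the indicator vector of a set $S\subset[N]$.

\subsection{Random simplices with a parity bias}
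Let $|S|=t$, with $3\le t\le N/2$. Let $\beta\in(0,1]$, let $k\ge1$ be an integer, and put $\gamma=\beta2^{-t}/k$. For $X\subset[N]$, define
\[
\Delta_X=\{0\}\cup\{e_i:i\in X\},\qquad
G_X=\{v-e_i+u/t:\ v\in\Delta_{X\setminus S},\ i\in S\},\qquad
\Pi_X=G_X\cup\{u/t\}.
\]
Thus $\Pi_X$ is a pyramid whose base $G_X$ is orthogonal to $u$. For $y\le k$, let
\begin{equation}
K_y=\Delta_X\ \text{ with }X\sim\mu^S_{\beta y/k},\qquad J_y=\gamma yG_X\ \text{ with $X$ uniform}.\label{eq:s1}
\end{equation}
For $y>k$, let
\begin{equation}
K_y=\Delta_X+\gamma y\Pi_X\ \text{ with $X$ uniform},\qquad J_y=\{0\}.\label{eq:s2}
\end{equation}

\begin{thm}
\label{thm:par}
The menus \eqref{eq:s1}--\eqref{eq:s2} have at most $N^3$ elements. They solve Problem \ref{prob} with $D=3$, $f=\E\sigma_{\Delta_X}$ and $g=\gamma\,\E\sigma_{\Pi_X}$, where $X$ is uniform.
\end{thm}

\begin{IEEEproof}
Fix $\theta$ and $X\setminus S$, and put $b=\sigma_{\Delta_{X\setminus S}}(\theta)\ge0$. If $X\cap S=I$, then
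\[
\sigma_{\Delta_X}(\theta)=b+\int_b^\infty\big(1-{\bf 1}[\theta_i\le\tau\text{ for all }i\in I]\big)\,d\tau.
\]
The sum of $(-1)^{|I|}$ over the subsets $I$ of a set is $1$ if the set is empty, and $0$ otherwise. Applying this to $S$ and to $\{i\in S:\theta_i\le\tau\}$, we obtain
\begin{equation}
-\sum_{I\subset S}(-1)^{|I|}\sigma_{\Delta_{(X\setminus S)\cup I}}(\theta)
=\int_b^\infty{\bf 1}\big[\min_{i\in S}\theta_i>\tau\big]d\tau=\big(\min_{i\in S}\theta_i-b\big)_+.\label{eq:ie}
\end{equation}
On the other hand,
\[
\sigma_{G_X}(\theta)=b-\min_{i\in S}\theta_i+\theta^Tu/t\ge0,\qquad
\sigma_{\Pi_X}(\theta)=\max\big(\sigma_{G_X}(\theta),\theta^Tu/t\big).
\]
So the right side of \eqref{eq:ie} equals $\sigma_{\Pi_X}(\theta)-\sigma_{G_X}(\theta)$. Averaging over $X\setminus S$ and using \eqref{eq:mu}, we find
\[
\E_{X\sim\mu^S_z}\sigma_{\Delta_X}=f+z2^{-t}\big(\E\sigma_{\Pi_X}-\E\sigma_{G_X}\big).
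\]
With $z=\beta y/k$ we have $z2^{-t}=\gamma y$, which proves \eqref{eq:c1} for $y\le k$. For $y>k$, \eqref{eq:c1} follows from the additivity of support functions.

The function $u^Tv$ vanishes on $G_X$, equals $1$ at $u/t$, and takes values in $\{0,1\}$ on $\Delta_X$. All vectors of $\Pi_X$ have norm at most $3$, and $\gamma k\le1$. This gives \eqref{eq:c2} and \eqref{eq:c3}. Also $f(u)=1-2^{-t}$ and $g(u)=\gamma$, which gives \eqref{eq:c4}. Finally, each menu has at most $(N+1)tN\le N^3$ elements.
\end{IEEEproof}

\subsection{Submodular functions with a hidden set}
Let $W$ be a function on the subsets of $[N]$, with $W(\emptyset)=0$. For a permutation $\pi$ of $[N]$, let $v_\pi(W)$ be the vector whose entry at $\pi_i$ is
\[
W(\{\pi_1,\dots,\pi_i\})-W(\{\pi_1,\dots,\pi_{i-1}\}).
\]
Let $\mathcal V(W)$ be the menu of these vectors. Recall that $W$ is {\it submodular} if, for all $U$ and all distinct $i,j\notin U$,
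\[
\delta_{ij}W(U):=W(U\cup\{i,j\})-W(U\cup\{i\})-W(U\cup\{j\})+W(U)\le0.
\]
In that case, any $\pi$ that sorts $\theta$ in decreasing order maximizes $\theta^Tv_\pi(W)$ \cite{edmonds}. Hence $\sigma_{\mathcal V(W)}$ is additive in submodular $W$, and
\begin{equation}
\max_{v\in\mathcal V(W)}u^Tv=W(S),\qquad \min_{v\in\mathcal V(W)}u^Tv=W([N])-W([N]\setminus S).\label{eq:range}
\end{equation}

Take integers $\alpha\ge3$ and $1\le\rho\le\alpha/2$. Let $N=\alpha^2$, $|S|=\alpha$ and $\nu=3\alpha^2$. With $p=|U\cap S|$ and $q=|U\setminus S|$, define
\begin{align*}
\nu F_0(U)&=4\alpha^2-(2\alpha-|U|)_+^2,\\
\nu F_1(U)&=(p-q-\rho)_+^2,\\
\nu F_2(U)&=p(\alpha-p)+q(N-\alpha-q).
\end{align*}
The menus are now deterministic:
\begin{equation}
(K_y,J_y)=\begin{cases}\big(\mathcal V(F_0+yF_1),\ \mathcal V(yF_2)\big),&y\le1,\\[1mm] \big(\mathcal V(F_0+yF_1+yF_2),\ \{0\}\big),&y>1.\end{cases}\label{eq:sub}
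\end{equation}
Call $\pi$ {\it quiet} if at most $\rho$ of its first $2\alpha$ entries lie in $S$.

\begin{thm}
\label{thm:sub}
Let $\gamma=(\alpha-\rho)^2/\nu\in[1/12,1/3]$.
\begin{enumerate}
\item[1)] The set functions in \eqref{eq:sub} are submodular, and so is $F_1+F_2$.
\item[2)] The menus \eqref{eq:sub} solve Problem \ref{prob}, with $D=12\alpha$, $f=\sigma_{\mathcal V(F_0)}$ and $g=\sigma_{\mathcal V(F_1+F_2)}$.
\item[3)] If $y\le1$ and $\pi$ is quiet, then $\pi$ selects the vector $v_\pi(F_0)$ from $K_y$, and $u^Tv_\pi(F_0)\le4\rho/(3\alpha)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) The second differences of $z\mapsto z_+^2$ lie in $[0,2]$. If exactly one of $i,j$ is in $S$, it follows that $\delta_{ij}F_1\le0$, while $\delta_{ij}F_2=0$. Otherwise, $\nu\delta_{ij}F_1\le2$ and $\nu\delta_{ij}F_2=-2$. So $F_2$ and $F_1+F_2$ are submodular.

Next, $\delta_{ij}F_0\le0$ always, and $\nu\delta_{ij}F_0(U)=-2$ if $|U|\le2\alpha-2$. Since $F_1(U)\ne0$ forces $q<p-\rho$, the function $F_1$ vanishes on sets of size at least $2\alpha-1$. Therefore $F_0+yF_1$ is submodular for $y\le1$.

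2) The equality in \eqref{eq:c1} follows from 1) and additivity. Since $F_2\ge0$ and $F_2([N])=0$, summation by parts along the sorting permutation gives $\sigma_{\mathcal V(F_2)}\ge0$.

Each of $F_0,F_1,F_2$ takes the same value on $[N]$ as on $[N]\setminus S$. Their values on $S$ are $1$, $\gamma$ and $0$, respectively. By \eqref{eq:range}, this gives \eqref{eq:c4} and the conditions on $u^Tv$. The vectors of $K_y$ have entries of absolute value at most $1+y\le12(1+\gamma y)$, and those of $J_y$ at most $1$. As $\sqrt N=\alpha$, the norm bounds follow.

3) A prefix of $\pi$ of length at most $2\alpha$ has $p\le\rho$, and $F_1$ vanishes on all larger sets. Hence $v_\pi(F_1)=0$. The entries of $v_\pi(F_0)$ are at most $4\alpha/\nu$, and vanish outside $\pi_1,\dots,\pi_{2\alpha}$.
\end{IEEEproof}

\section{Lower bounds for online learning}
\label{sec:hard}
\subsection{Encoding of the states}
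The state space of $\mathcal M$ depends on the secret, and the feature program must not give the secret away. We therefore present states by {\it names}. A name is a string that denotes one state, and inherits its features, its reward and the law of the next state. Any other string has zero features and is followed by such a string. Theorem \ref{thm:exact} remains valid for the named system, provided that the successors of named states, and the states used to bound $B$, all have names.

The states at step $L+1$ have fixed public names. At a step $h\le L$, there are two kinds of names.
\begin{enumerate}
\item[1)] A {\it keyed} name contains the secret, a rational memory $x$, and a description of a menu. The menu is either $\{0\}$, with $x$ being $h$-admissible, or a value of $K^h_{y(x)}$ or $(Q-1)J^h_{y(x)}$, with $x$ being $(h-1)$-admissible.
\item[2)] A {\it plain} name does not contain the secret. Its form is specified in each proof below.
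\end{enumerate}
The keyed names alone meet the proviso above. For both solutions in Section \ref{sec:sol}, a program that can {\it verify} a proposed secret can recognize keyed names and evaluate their features in polynomial time.

\subsection{Polynomially many actions}
\begin{thm}
\label{thm:lpn}
Under Assumption \ref{ass:lpn}, for all $C>0$ and $c\in(0,1)$, there is no learner that runs in time $(ZA)^CB^{1-c}$ on all instances with $A$ actions that satisfy Assumption \ref{ass:lbc}.
\end{thm}

\begin{IEEEproof}
Suppose that such a learner exists. We use it to contradict Lemma \ref{le:sparse}.

1) {\it Parameters.} Fix an even integer $k$ with $ck/2\ge6C+3$. For large $t$, let
\[
N=2^{5t},\quad \beta=2^{-t},\quad \gamma=4^{-t}/k,\quad Q=N^{k/2},\quad T=Q/N.
\]
By \eqref{eq:L}, $Lt\le\sqrt N$ and $Q\ge8L$. Draw independent marked secrets $(S_h,m_h)$, $h\in[L]$. Build $\mathcal M$ from the solutions of Theorem \ref{thm:par} for $S_1,\dots,S_L$. List each menu with repetitions, so that $A=N^3$. We may take $B=N^2Q$.

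2) {\it The instance.} A plain name at step $h$ is a tuple $(v_1,\dots,v_{h-1},X)$ with $v_l\in\Delta_{[N]}$. It denotes the memory $(v_1,\dots,v_{h-1},0,\dots,0)$ and the menu $\Delta_X$, listed in a fixed way. Since $Y_h\ge h$, this is a state whatever the secrets are, and its features do not depend on them. In each episode, plain names are used until a slack menu is drawn or the score exceeds $k$. Keyed names are used afterwards.

For each $h$, the feature program contains a list $\Lambda_h$ of $N$ independent samples of $\mu^{S_h}_\beta$. It accepts a $t$-element set $S'$ as the $h$-th secret if the average of $-(-1)^{|X\cap S'|}$ over $\Lambda_h$ is at least $\beta/2$. The mean of this quantity is $\beta$ for $S'=S_h$, and $0$ otherwise. By Hoeffding's inequality, exactly the true secrets are accepted, except with probability $LN^te^{-N\beta^2/8}=o(1)$.

Outside this event, we have an instance satisfying Assumption \ref{ass:lbc}, with $Z\le N^3$. The learner stops within $N^{6C+2}Q^{1-c}\le T$ steps.

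3) {\it Hybrid experiments.} For $0\le j\le L$, define Experiment $j$ as follows. The learner runs for at most $T$ steps. It is shown a plain name at every step $h\le L$, and every episode ends in {\sf lose}. For $h\le j$, the list $\Lambda_h$ is drawn as above, and the set $X$ at step $h$ is drawn from $\mu^{S_h}_z$, where $z=\beta\min(y,k)/k$ and $y$ is the current score. For $h>j$, the list $\Lambda_h$ and the sets $X$ are uniform.

Experiment $L$ can be coupled with the true run until a slack menu, {\sf win}, or a score above $k$ first occurs. By Theorem \ref{thm:exact} and Remark \ref{rm:win}, the score in Experiment $L$ exceeds $k$ in some episode with probability at least
\begin{equation}
1/4-(L+2)/N-o(1)\ge1/8.\label{eq:over}
\end{equation}

4) {\it A test that needs only the marks.} Choose a uniform index in $[T]$ and a uniform $k$-element set $I\subset[L]$. Accept if, in the episode with that index, the learner selected $e_{m_h}$ at every step $h\in I$. Let $\lambda_j$ be the acceptance probability in Experiment $j$.

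In Experiment $0$, the marks are independent, uniform on $[N]$, and independent of the run. Hence $\lambda_0\le N^{-k}$.

In Experiment $L$, the score counts the steps $h$ at which the learner selected some $e_i$ with $i\in S_h$. Given the sets $S_h$ and the run, the marks are independent and uniform in their sets. So \eqref{eq:over} gives
\[
\lambda_L\ge\frac1{8TL^kt^k}\ge\frac{N^{1-k}}8\ge2N^{-k}.
\]

5) {\it The distinguisher.} Suppose that we are given a mark $m$ and samples as in Lemma \ref{le:sparse}. Choose $j\in[L]$ uniformly, set $m_j=m$, and draw the marked secrets for all $h\ne j$ ourselves. Treat the steps $h\ne j$ as in Experiment $j$. Fill $\Lambda_j$ with given samples. At step $j$ of each episode, let $X$ be a new given sample with probability $\min(y,k)/k$, and a uniform set otherwise. Here $y$ depends only on $S_1,\dots,S_{j-1}$, which we know. Finally, apply the test.

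Since $\mu^S_z$ is affine in $z$, this realizes Experiment $j$ if the samples are biased, and Experiment $j-1$ if they are uniform. The running time is $N^{O(1)}$, and the advantage is $(\lambda_L-\lambda_0)/L\ge N^{-k-1}$. This contradicts Lemma \ref{le:sparse}.
\end{IEEEproof}

\subsection{Large action sets with a maximization oracle}
\begin{thm}
\label{thm:np}
Consider the instances satisfying Assumption \ref{ass:lbc} in which the actions are permutations, and an action maximizing $\theta^T\phi_h(s,\cdot)$ is obtained by sorting a known block of $\theta$. If, for some $C>0$ and $c\in(0,1)$, a learner runs in time $Z^CB^{1-c}$ on these instances, then ${\sf NP}={\sf RP}$.
\end{thm}

\begin{IEEEproof}
1) {\it Parameters.} Take a formula of length at most $n$, where $n$ is a large power of two. Suppose that it has exactly one satisfying assignment, and pad this with zeros to $\omega\in\{0,1\}^n$. Let $\alpha=n^4$ and $\rho=n^3$. Identify $[N]$ with $\F_\alpha\times\F_\alpha$, and let $S$ be the graph of the polynomial $\sum_i\omega_i\xi^{i-1}$. Fix an integer $\kappa\ge(9C+10)/c$, and let $Q=n^\kappa$ and $T=Q/n$.

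Build $\mathcal M$ using the solution of Theorem \ref{thm:sub} for this $S$ at every step. Then $L=O(\log n)$, and we may take $B=n^9Q$. Every menu that occurs has the form $\mathcal V(W)$ with $W$ submodular, so sorting maximizes over actions.

If an episode has no slack menu and only quiet permutations, then Theorem \ref{thm:sub} and induction show that its score stays at most $4L/(3n)\le1$, and that the selected vectors are $v_\pi(F_0)$. These vectors do not depend on $S$.

2) {\it The instance.} A plain name is the list of permutations played so far in the episode. It denotes the state that they lead to when no slack menu is drawn. Plain names are used until a slack menu occurs. Keyed names contain $\omega$, which is verified with the formula.

Given a plain name and an action, the feature program applies list decoding to the first $2\alpha$ entries of each permutation involved. This is possible because $\rho>\sqrt{2\alpha n}$. It checks whether the coefficients of a listed polynomial form a zero-padded satisfying assignment. If so, it knows $S$ and computes the feature directly. If not, all these permutations are quiet, and it uses the vectors $v_\pi(F_0)$.

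This program is exact, and it is built from the formula alone. We have $Z\le n^9$, so the learner stops within $n^{9C+9}Q^{1-c}\le T$ steps.

3) {\it The reduction.} Run the learner for at most $T$ steps, always showing plain names and ending each episode in {\sf lose}. This requires no knowledge of $\omega$, and it agrees with the true run until a slack menu or {\sf win} occurs. Apply Theorem \ref{thm:exact} and Remark \ref{rm:win} with $k=1$. With probability at least $1/4-(L+2)/n\ge1/8$, the score exceeds $1$ in the simulation. By 1), some permutation played is then not quiet. List decoding of all the permutations played therefore yields $\omega$ in polynomial time, and ${\sf NP}={\sf RP}$.
\end{IEEEproof}

\begin{remark}
Any polynomial in $\log B$ is $O(B^{1/2})$. So the two theorems exclude running times that are polynomial in $\log B$, or independent of $B$. They do not conflict with \cite{fan}. A learner with a budget polynomial in $B$ can afford more than $Q$ episodes, and will then see the slack menus.
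\end{remark}

\section{Applications}
\label{sec:app}
\subsection{A computational-statistical gap}
By John's ellipsoid theorem, a linear change of coordinates at each step achieves $|\phi_h|\le1$ and $B\le\sqrt d$. This change depends only on the known features, and it preserves completeness. With unlimited computation, the method of \cite{eleanor} therefore learns our instances from ${\rm poly}(d,H)$ episodes. The obstruction in Theorems \ref{thm:lpn} and \ref{thm:np} is thus purely computational.

\subsection{Optimization over the whole feature space}
Suppose that an oracle maximizes $\theta^T\phi_h(s,a)$ over both states and actions. Polynomially many calls give a basis of feature vectors in which all features have coordinates in $[-2,2]$ \cite{ak}. After scaling by $1/(2\sqrt d)$, we have $B\le2d$, which is the bounded case. For deterministic transitions, such an oracle was used in \cite{wu} and shown to be unnecessary in \cite{mro}. Theorem \ref{thm:lpn} shows that it cannot be dropped when the transitions are stochastic.

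\subsection{Regret minimization}
The proofs use only that the agent reaches {\sf win} with probability at least $1/4$. An agent with expected regret at most $T/2$ over $T$ episodes has this property, since it wins at least $T/4$ episodes on average. Hence, under Assumption \ref{ass:lpn}, no algorithm running in time ${\rm poly}(Z,A,\log B,T)$ has expected regret ${\rm poly}(Z,A,\log B)\,T^{1-c}$, for any $c>0$.

\section{Conclusions}
\label{sec:con}
Relaxing the completeness equation to an inequality yields exactly complete MDPs that are hard to learn. Under the stated complexity assumptions, linear Bellman completeness without a coefficient bound admits no polynomial-time online learner. This holds both for polynomially many actions and for large action sets with a maximization oracle. The optimal exponent of $B$ is not determined here, and our constructions do not cover a constant number of actions.

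\appendices
\section{Proof of Lemma \ref{le:sparse}}
We plant a sparse dependency in a random linear code, an idea familiar from \cite{alekhnovich}. We also use the leftover hash lemma \cite{hill}: if $\Gamma$ is drawn from a universal family of maps into $\F_2^\ell$, and $\xi$ is independent and uniform on a set of size $M$, then $(\Gamma,\Gamma(\xi))$ is within total variation distance $\frac12\sqrt{2^\ell/M}$ of $(\Gamma,\text{uniform})$.

Given a large $n$, put $t=\lceil\sqrt n\rceil$ and $\ell=n+t-1$. Suppose that a test as in the lemma uses $T=N^{O(1)}$ samples and has advantage $\varepsilon=N^{-O(1)}$. Identify sets with vectors in $\F_2^N$. Consider five distributions of $(m,X^1,\dots,X^T)$, where $(S,m)$ is a marked secret.
\begin{enumerate}
\item[$\mathcal E_0$:] The $X^j$ are independent and uniform.
\item[$\mathcal E_1$:] $X^j=\Gamma a^j+\eta^j$. The matrix $\Gamma\in\F_2^{N\times\ell}$ and the vectors $a^j\in\F_2^\ell$ are uniform, the bits of $\eta^j$ have mean $1/4$, and all of these are independent.
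\item[$\mathcal E_2$:] As $\mathcal E_1$, but row $m$ of $\Gamma$ is replaced by the sum of the rows in $S\setminus\{m\}$.
\item[$\mathcal E_3$:] As $\mathcal E_2$, but the rows in $S\setminus\{m\}$ are the last $t-1$ unit vectors.
\item[$\mathcal E_4$:] Given $S$, the $X^j$ are independent, with law $2^{-N}(1+\beta(-1)^{|X\cap S|})$.
\end{enumerate}
Flipping coordinate $m$ preserves $\mathcal E_0$, and turns the law in $\mathcal E_4$ into $\mu^S_\beta$. So the test distinguishes $\mathcal E_0$ from $\mathcal E_4$ with advantage $\varepsilon$. We compare consecutive distributions.

1) Write $\Gamma a^j=\Gamma'b^j+\Gamma''c^j$, with $b^j\in\F_2^n$ and $c^j\in\F_2^{t-1}$. Replacing $\Gamma'b^j+\eta^j$ by a uniform vector, for one $j$ at a time, leads from $\mathcal E_1$ to $\mathcal E_0$. Two consecutive hybrids differ by one LPN challenge, with matrix $\Gamma'$ and secret $b^j$. All the other samples can be generated from $\Gamma'$.

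2) Given $m$, the map that sends a subset of $[N]\setminus\{m\}$ to the sum of its rows is universal. There are $\binom{N-1}{t-1}\ge(N/t)^{t-1}\ge2^{4t(t-1)}$ choices of $S\setminus\{m\}$, and $\ell\le t^2+t$. So $\mathcal E_1$ and $\mathcal E_2$ are within total variation distance $2^{-(3t^2-5t)/2}\le2^{-n}$, for $t\ge5$.

3) In $\mathcal E_2$, the rows in $S\setminus\{m\}$ are linearly independent, except with probability $2^{t-1-\ell}=2^{-n}$. In that case, a change of basis of $\F_2^\ell$, depending only on these rows, makes them the last $t-1$ unit vectors. It leaves the $a^j$ and the rows outside $S$ independent and uniform. So $\mathcal E_2$ and $\mathcal E_3$ are within distance $2^{-n}$.

4) In $\mathcal E_3$, the restriction of $X^j$ to $S$ depends only on $c^j$ and on the noise in $S$. It is a uniform vector of even weight plus that noise, so its law is $2^{-t}(1+2^{-t}(-1)^{|X\cap S|})$. Making the replacements of 1) in the coordinates outside $S$ therefore leads from $\mathcal E_3$ to $\mathcal E_4$.

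Now choose one of the $2T$ replacements in 1) and 4) uniformly, and embed the LPN challenge there. Complement the answer of the test in case 1), so that the differences telescope. This distinguishes LPN samples from uniform ones with advantage at least $(\varepsilon-2^{1-n})/(2T)=2^{-O(\sqrt n)}$, in time $2^{O(\sqrt n)}$, contrary to Assumption \ref{ass:lpn}. \hfill$\blacksquare$

\end{document}
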